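# A short proof that the canonical HYL loop soup converges to loops and interlacements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dickson and Vogel proved that the canonical bosonic loop soup with partial Huang–Yang–Luttinger (HYL) interaction converges locally to a free loop soup together with Brownian interlacements. They also determined when the interlacement density jumps at the transition. We give a short proof of their theorem. A count of integer partitions gives a law of large numbers for the loop lengths, and a re-rooting identity turns long bridges into interlacements. No local limit theorem or sharp large deviation estimate is needed. The proof also removes their lower bound on the growth rate of the interaction cut-off.

## 1. Introduction

### 1.1 The model

Fix $d\ge3$ and $\beta,b,\rho>0$. Let $p_t$ be the heat kernel of standard Brownian motion in $\mathbb R^d$, and let $P_y$ be Wiener measure started at $y$. Put

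$$
c_k=\frac{p_{\beta k}(0)}{k}=(2\pi\beta)^{-d/2}k^{-1-d/2},\qquad
\varrho(\alpha)=\sum_{k\ge1}kc_ke^{\beta\alpha k}\quad(\alpha\le0),\qquad \rho_c=\varrho(0).
$$

The function $\varrho$ is strictly increasing and strictly convex. Let $\mu:(0,\rho_c]\to(-\infty,0]$ be its inverse, and let $b_c=1/\varrho'(0-)$. Since $\varrho'(0-)=\beta\sum k^2c_k$, we have $b_c=0$ for $d=3,4$ and $b_c>0$ for $d\ge5$.

A *loop of duration $t$* is a continuous closed path on $[0,t]$, extended periodically to $\mathbb R$. It has *length* $k$ if $t=\beta k$. A *trajectory* is a continuous map $\mathbb R\to\mathbb R^d$ tending to infinity in both time directions; its duration is $\infty$. A *path* is a loop or a trajectory. Time shifts are written $\theta_s\omega=\omega(s+\cdot)$.

Let $P_y^t$ be the probability law of the Brownian bridge of duration $t$ from $y$ to $y$. Define

$$
\mathbb B^t=\int_{\mathbb R^d}P_y^t\,dy,\qquad M_\alpha=\sum_{k\ge1}c_ke^{\beta\alpha k}\,\mathbb B^{\beta k}.
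$$

The *free loop soup* with chemical potential $\alpha$ is the Poisson process with intensity $M_\alpha$.

Let $\nu$ be Sznitman's interlacement measure [Sz] on trajectories modulo time shift; we recall it in Section 4. Its occupation measure is Lebesgue measure. One particle corresponds to time $\beta$, so *Brownian interlacements of particle density $u$* are the Poisson process with intensity $\beta u\nu$. This is the process $\mathbb P^\iota_u$ of [DV], with local time counted in units of $\beta$.

Let $\Lambda=[-n/2,n/2)^d$, $V=n^d$ and $N=\lfloor\rho V\rfloor$, and let $q=q_n$ be an integer cut-off. The *canonical HYL soup* in $\Lambda$ is obtained from the free soup with $\alpha=0$ as follows. Keep the loops with $\omega(0)\in\Lambda$, condition their total length to be $N$, and tilt by the HYL energy. The mean-field part of that energy is then constant. Thus the numbers $m_k$ of loops of length $k$ have law $W(m)/Z$ on the partitions $\{m:\sum km_k=N\}$, where

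$$
W(m)=\exp\Big(\frac{\beta b}{2V}\sum_{k\ge q}k^2m_k^2\Big)\prod_{k\ge1}\frac{(Vc_k)^{m_k}}{m_k!},\qquad Z=\sum_mW(m). \tag{1}
$$

Given $m$, the loops are independent, and a loop of length $k$ has law $V^{-1}\int_\Lambda P_y^{\beta k}\,dy$.

Let $\eta_n$ be the superposition of independent copies of this soup in the boxes $ni+\Lambda$, for $i\in I_n\subset\mathbb Z^d$. We assume that the union $U_n$ of these boxes satisfies

$$
U_n\supset\{|y|\le D_n\},\qquad D_n/n^{d/2}\to\infty. \tag{2}
$$

The tessellation used in [DV] satisfies (2), and so does $I_n=\mathbb Z^d$.

**Test functions.** Given a closed ball $B$ centred at the origin, let $F_T$ be the set of paths that visit $B$ at some time $s$ with $T\le|s|\le t/2$, where $t$ is the duration of the path. Call a measurable, shift-invariant function $f\ge0$ on paths *local* if, for some such ball $B$:

* **(L1)** $f$ vanishes on paths that miss $B$.
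* **(L2)** For all large $T$, $f$ takes the same value on any two paths that have duration greater than $4T$, lie outside $F_T$, and coincide on $[-T,T]$.

Two paths as in (L2) agree inside $B$. So this class contains the test functions of [DV], which depend only on the part of a path in a compact set. Local convergence in [DV] is defined by convergence of $\mathbb E e^{-\eta_n[f]}$ for those functions, where $\eta_n[f]=\sum_{\omega\in\eta_n}f(\omega)$.

### 1.2 The theorem

**Theorem.** *There are $\rho_*\in(0,\rho_c]$ and a function $\bar\rho=\bar\rho(\rho)$, depending only on $d,\beta,b$, such that $\bar\rho=0$ on $(0,\rho_*]$, $\bar\rho>0$ on $(\rho_*,\infty)$, and the following hold.*

1. *If $b\le b_c$, then $\rho_*=\rho_c$ and $\bar\rho$ is continuous.*
2. *If $b>b_c$, which is always the case for $d=3,4$, then $\rho_*<\rho_c$. The function $\bar\rho$ jumps at $\rho_*$ and is continuous elsewhere.*
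3. *Suppose that $q\to\infty$, $q=o(V)$, and (2) holds. Suppose also that $\rho\ne\rho_*$ or $b\le b_c$. Then, for every local $f$,*

$$
\lim_{n\to\infty}\mathbb E\,e^{-\eta_n[f]}=\exp\Big(-M_{\mu(\rho-\bar\rho)}[1-e^{-f}]-\beta\bar\rho\,\nu[1-e^{-f}]\Big). \tag{3}
$$

*That is, $\eta_n$ converges locally to the independent superposition of the free soup with chemical potential $\mu(\rho-\bar\rho)$ and Brownian interlacements of particle density $\bar\rho$.*

### 1.3 Previous work and what is new

Armendáriz, Ferrari and Yuhjtman [AFY] connected interlacements with the free Bose gas. Vogel [Vo] obtained them as a limit of finite-volume free and mean-field soups on $\mathbb Z^d$. Adams and Dickson [AD] proved a large deviation principle for the short-loop and long-loop densities in the grand-canonical partial HYL model.

The theorem above is the main result of Dickson and Vogel [DV, Theorem 2.1], where $\rho_*$ is called $\rho_c^{\rm HYL}$. They assume that $f$ is continuous, that $\rho\neq\rho_*$, and that $q/a_n\to\infty$, where

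$$
a_n=V^{2/3}\ \ (d=3),\qquad a_n=(V\log V)^{1/2}\ \ (d=4),\qquad a_n=V^{1/2}\ \ (d\ge5).
$$

Theirs is the only earlier proof I know. It computes the partition function up to a factor $1+o(1)$, using heavy-tail estimates and the sharp asymptotics of Bahadur–Ranga Rao and Martin-Löf. It also uses Gnedenko's local limit theorem and separate expansions of the rate function for $d=3$, $d=4$ and $d\ge5$. The convergence of long loops to interlacements is imported from [Vo] and adapted to the continuum by a hitting estimate of Uchiyama.

The main contribution here is a proof that needs none of these tools. Given their lengths, the loops are independent and each is unlikely to visit $B$. A law of large numbers for the lengths therefore suffices, and for that it is enough to know $Z$ up to a factor $e^{o(V)}$. The convergence to interlacements is proved here in full. Beyond textbook facts, we use only the definition of $\nu$ and the classical last-exit decomposition of Brownian motion.

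Sections 2–5 prove the theorem when $q/n^2\to\infty$. This covers [DV], because $a_n\ge n^2$ for large $n$. Section 6 extends the result to every $q\to\infty$ with $q=o(V)$, removing the restriction discussed in [DV, Section 3.4]. We do not recover the sharp partition function asymptotics of [DV]. As there, the point $\rho=\rho_*$ is not treated when $b>b_c$.

Several ingredients are familiar. Large deviations over integer partitions are a standard approach to the Bose gas [A, ACK]. Re-rooting loops with a weight goes back at least to Lawler and Werner [LW]. The description of $\nu$ through two-sided Brownian motion is due to Dereich and Döring [DD]; we prove the form we need.

Throughout, $C$ denotes a constant that may depend on $d,\beta,b,\rho$ and $B$.

## 2. A variational problem

The set

$$
\mathcal K=\Big\{(x,y)\in[0,\infty)^{\mathbb N}\times[0,\infty):\ \sum_k kx_k+y\le\rho\Big\}
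$$

is compact in the product topology. On $\mathcal K$ define

$$
\Phi(x,y)=S(x)+\tfrac12\beta b\,y^2,\qquad S(x)=\sum_kx_k\log\frac{ec_k}{x_k},
$$

where terms with $x_k=0$ are zero. For every $\alpha\le0$, elementary calculus gives

$$
x_k\log\frac{ec_k}{x_k}\le c_ke^{\beta\alpha k}-\beta\alpha kx_k,\quad\text{with equality if and only if }x_k=c_ke^{\beta\alpha k}. \tag{4}
$$

Taking $\alpha=0$ shows that $S-\sum c_k$ is a sum of nonpositive continuous functions. Hence $\Phi$ is upper semicontinuous and attains a finite maximum $\Phi^*$.

For $0<r\le\rho_c$, put $x^r_k=c_ke^{\beta\mu(r)k}$, so that $\sum kx_k^r=r$. Put $x^0=0$.

**Lemma 1.** *There are $\rho_*$ and $\bar\rho$ as in the theorem, satisfying parts 1 and 2, with the following property. If $\rho\ne\rho_*$ or $b\le b_c$, then $0<\rho-\bar\rho\le\rho_c$, and the unique maximiser of $\Phi$ is $(x^*,\bar\rho)$, where $x^*=x^{\rho-\bar\rho}$.*

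*Proof.* Let $(x,y)$ be a maximiser and put $r=\sum kx_k$. Clearly $y=\rho-r$. If $r>\rho_c$, then $(x^{\rho_c},\rho-\rho_c)$ is strictly better, by (4) with $\alpha=0$. So $r\le\rho_c$. It follows that $x=x^r$: this is trivial for $r=0$, and otherwise follows by summing (4) with $\alpha=\mu(r)$.

It remains to maximise the continuous function

$$
\phi(r)=S(x^r)+\tfrac12\beta b(\rho-r)^2,\qquad 0\le r\le\min(\rho,\rho_c).
$$

The function $S(x^r)=\sum_kc_ke^{\beta\mu(r)k}-\beta\mu(r)r$ has derivative $-\beta\mu(r)$. Therefore

$$
\phi'(r)=\beta b\,(\psi(r)-\rho),\qquad\text{where }\psi(r)=r-\mu(r)/b .
$$

The function $\psi$ is strictly convex on $(0,\rho_c]$, and

$$
\psi(0+)=\infty,\qquad\psi(r)>r\ \ (r<\rho_c),\qquad\psi(\rho_c)=\rho_c,\qquad\psi'(\rho_c-)=1-b_c/b.
$$

Let $r_0$ be its minimiser and let $\rho_0=\psi(r_0)\le\rho_c$. For $\rho\ge\rho_0$, let $r_\rho\in(0,r_0]$ be the solution of $\psi(r_\rho)=\rho$. It is continuous in $\rho$, and differentiable for $\rho>\rho_0$. The sign of $\phi'$ shows that:

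* if $\rho\le\rho_0$, the unique maximiser of $\phi$ is $\rho$;
* if $\rho\ge\rho_c$, the unique maximiser of $\phi$ is $r_\rho$.

If $b\le b_c$, then $r_0=\rho_0=\rho_c$, so these two cases cover every $\rho$. We set $\rho_*=\rho_c$.

If $b>b_c$, then $r_0<\rho_0<\rho_c$. For $\rho_0<\rho<\rho_c$ we have $\psi(r_0)<\rho<\psi(\rho)$, so $\phi'$ has signs $+,-,+$ on $(0,\rho)$. The only possible maximisers are thus $r_\rho$ and $\rho$. To compare them, write

$$
\phi(r_\rho)-\phi(\rho)=\beta b\,\Delta(\rho),\qquad\Delta(\rho)=\int_{r_\rho}^\rho(\rho-\psi(r))\,dr .
$$

The function $\Delta$ is continuous on $[\rho_0,\rho_c]$, and $\Delta(\rho_0)<0<\Delta(\rho_c)$. In the interior,

$$
\Delta'(\rho)=(\rho-r_\rho)+(\rho-\psi(\rho))=\frac{\mu(\rho)-\mu(r_\rho)}{b}>0 .
$$

We let $\rho_*\in(\rho_0,\rho_c)$ be the unique zero of $\Delta$.

In both cases the unique maximiser is $\rho$ for $\rho<\rho_*$ and $r_\rho$ for $\rho>\rho_*$. Define

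$$
\bar\rho=0\quad(\rho\le\rho_*),\qquad\bar\rho=\rho-r_\rho=-\mu(r_\rho)/b>0\quad(\rho>\rho_*).
$$

This function is continuous away from $\rho_*$. Its right limit at $\rho_*$ is $0$ if $b\le b_c$, and is at least $\rho_0-r_0>0$ if $b>b_c$. ∎

From now on, assume the hypotheses of part 3 of the theorem.

## 3. The loop lengths

To a partition $m$ of $N$, associate the point $\xi(m)=(x,y)$ given by

$$
x_k=\frac{m_k}V\mathbf 1_{\{k<q\}},\qquad y=\frac1V\Big(\sum_{k\ge q}k^2m_k^2\Big)^{1/2}.
$$

It lies in $\mathcal K$, because the $\ell^2$ norm is at most the $\ell^1$ norm.

**Lemma 2.** *Under the law (1), $\xi(m)\to(x^*,\bar\rho)$ in probability. Moreover, with $\ell=q$,*

$$
\mathbb E\sum_{k<\ell}k\,\Big|\frac{m_k}V-x_k^*\Big|\longrightarrow0. \tag{5}
$$

*Proof.* Use $m_k!\ge(m_k/e)^{m_k}$ for $k<q$, and $(Vc_k)^{m_k}/m_k!\le e^{Vc_k}$ for $k\ge q$. This gives, uniformly in $m$,

$$
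V^{-1}\log W(m)\le\Phi(\xi(m))+\sum_{k\ge q}c_k=\Phi(\xi(m))+o(1). \tag{6}
$$

A single partition gives a matching lower bound on $Z$. Fix $J$, take $m_k=\lfloor Vx_k^*\rfloor$ for $k\le J$, and put all remaining particles into one loop, of length $L$. Then

$$
L/V\to\rho-\sum_{k\le J}kx_k^*>\bar\rho\ge0,
$$

so $J<q\le L$ for large $n$. The factor $Vc_L$ is of polynomial order in $V$. Stirling's formula therefore gives

$$
\liminf_nV^{-1}\log Z\ge\sum_{k\le J}x_k^*\log\frac{ec_k}{x_k^*}+\tfrac12\beta b\bar\rho^{\,2}.
$$

Letting $J\to\infty$, we obtain $Z\ge e^{V\Phi^*-o(V)}$.

Let $O$ be an open neighbourhood of $(x^*,\bar\rho)$. By compactness, upper semicontinuity and Lemma 1, there is $\delta>0$ with $\Phi\le\Phi^*-\delta$ on $\mathcal K\setminus O$. The number of partitions of $N$ is $e^{o(N)}$, since their generating function $\prod_k(1-z^k)^{-1}$ converges for $|z|<1$. By (6),

$$
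\mathbb P(\xi(m)\notin O)\le e^{-\delta V+o(V)}\to0.
$$

Finally, since $\sum kx_k^*=\rho-\bar\rho$, every $(x,y)\in\mathcal K$ satisfies

$$
\sum_kk|x_k-x_k^*|\le2\sum_kk(x_k^*-x_k)_++\bar\rho-y.
$$

The right side is bounded and continuous on $\mathcal K$, and it vanishes at $(x^*,\bar\rho)$. This proves (5). ∎

## 4. Long bridges

Fix a closed ball $B$ of radius $R$ centred at the origin. This section concerns only Brownian motion, and proves the following.

**Lemma 3.** *Let $g$ be local with respect to $B$, with $0\le g\le1$.*

*(a) For $t\ge\beta$, we have $P_y^t[g]\le C|y|^{2-d}$ and $\mathbb B^t[g]\le Ct$.*

*(b) Suppose that $t\to\infty$ and $D/\sqrt t\to\infty$. Then, uniformly over Borel sets $U\supset\{|y|\le D\}$,*

$$
t^{-1}\,\mathbb B^t[g;\ \omega(0)\in U]\longrightarrow\nu[g].
$$

We use two standard facts. Let $e_B$ be the equilibrium measure of $B$. For $z\in\partial B$, let $\widehat P_z$ be the law of Brownian motion from $z$ conditioned never to return to $B$.

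**Definition of $\nu$** [Sz, (2.3) and Theorem 2.2]. Let $Q_B$ be the finite measure on trajectories under which $\omega(0)=z$ is distributed according to $e_B$ and, given $z$, the forward and backward paths are independent with laws $P_z$ and $\widehat P_z$. Then $\nu[g]=Q_B[g]$ for every measurable, shift-invariant $g\ge0$ satisfying (L1).

**Last-exit decomposition** (see [Sz, (2.2) and the proof of Lemma 2.1]). Let $\sigma$ be the time of the last visit to $B$. Under $P_y$, on $\{\sigma>0\}$, the pair $(\sigma,\omega(\sigma))$ has distribution $p_s(z-y)\,ds\,e_B(dz)$. Given its value $(s,z)$, the path before $\sigma$ is a Brownian bridge from $y$ to $z$ of duration $s$. The path after $\sigma$ is independent of it and has law $\widehat P_z$.

*Proof of Lemma 3.* Let $\mathbb W_y$ be the law of two-sided Brownian motion with $\omega(0)=y$, and let $\mathbb W=\int\mathbb W_y\,dy$. By transience, $\mathbb W$ is carried by trajectories. Both $\mathbb W$ and $\mathbb B^t$ are invariant under time shifts. Indeed, up to a constant, their finite-dimensional densities are products of heat kernels along the line and around the circle, respectively.

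Let $A$ be the event that the path visits $B$ during $[-1,0]$. Then

$$
\mathbb W(A)\le\int P_0\Big(\max_{[0,1]}|\omega|\ge|y|-R\Big)\,dy<\infty .
$$

**Step 1: comparison with Brownian motion.** On the time interval $[0,s]$, with $s<t$, the density of $P_y^t$ with respect to $P_y$ is

$$
\frac{p_{t-s}(\omega(s)-\omega(0))}{p_t(0)}\le(1-s/t)^{-d/2}. \tag{7}
$$

By shift invariance, the analogous formula and the same bound hold for $\mathbb B^t$ with respect to $\mathbb W$ on any time interval of length $s$.

Splitting the bridge into two halves and reversing the second gives

$$
P_y^t[g]\le2^{1+d/2}\,P_y(\omega\text{ visits }B\text{ during }[0,t/2]).
$$

The last probability is at most $(R/|y|)^{d-2}$, and its integral over $y$ is at most $\lceil t/2\rceil\,\mathbb W(A)$. This proves (a).

Similarly, let $t\ge4$ and let $G=G^-\cup G^+$, where $G^-$ is determined by the path on $[-t/2,0]$ and $G^+$ by the path on $[0,t/2]$. Each event $A\cap G^\pm$ is determined by an interval of length at most $3t/4$. So (7) gives

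$$
\mathbb B^t(A\cap G)\le C\,\mathbb W(A\cap G). \tag{8}
$$

**Step 2: re-rooting.** Let $\lambda(\omega)$ be the Lebesgue measure of $\{s:\theta_s\omega\in A\}$. Here $s$ ranges over one period for a loop and over $\mathbb R$ for a trajectory. The function $\lambda$ is local. If $\omega$ visits $B$ and has duration at least $1$, then $1\le\lambda(\omega)<\infty$.

We claim that every measurable, shift-invariant $g\ge0$ satisfying (L1) obeys

$$
t^{-1}\mathbb B^t[g]=\mathbb B^t[g/\lambda;\,A]\quad(t\ge1),\qquad\qquad\nu[g]=\mathbb W[g/\lambda;\,A]. \tag{9}
$$

Write $h=g/\lambda$, with $h=0$ on paths that miss $B$. The first identity follows from shift invariance:

$$
\mathbb B^t[h\lambda]=\int_0^t\mathbb B^t[h;\ \theta_s\omega\in A]\,ds=t\,\mathbb B^t[h;A].
$$

For the second, let $H$ be the time of the first visit to $B$. Apply the last-exit decomposition to the backward path under $\mathbb W_y$. On $\{H<0\}$, the pair $(-H,\omega(H))$ has distribution $p_s(z-y)\,ds\,e_B(dz)$. Given $(s,z)$, the path seen backward from time $H$ has law $\widehat P_z$. Independently, the path seen forward from time $H$ is a bridge from $z$ to $y$ of duration $s$, followed by Brownian motion from $y$.

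Integration against $p_s(z-y)\,dy$ turns this forward law into $P_z$. Hence, under $\mathbb W$ restricted to $\{H<0\}$, the pair $(-H,\theta_H\omega)$ has distribution $\mathbf 1_{\{s>0\}}ds\otimes Q_B$. Since $A\subset\{H<0\}$ up to a $\mathbb W$-null set,

$$
\mathbb W[h;A]=\int_0^\infty Q_B[h;\ \theta_s\omega\in A]\,ds=Q_B[h\lambda]=\nu[g].
$$

**Step 3: the limit.** Now let $g$ be as in the lemma. Then $h=g/\lambda$ is local, and $0\le h\le1$ on paths of duration at least $1$.

Fix a large $T$. If $\omega(T)$ and $\omega(-T)$ both lie outside $B$, extend $\omega|_{[-T,T]}$ to a trajectory by moving radially outwards at unit speed from both ends. Let $h_T(\omega)$ be the value of $h$ on this trajectory. Otherwise set $h_T(\omega)=0$.

By (L2), $|h-h_T|\le\mathbf 1_{F_T}$ on paths of duration greater than $4T$. Hence, for $t>4T$, (8) gives

$$
\big|\mathbb B^t[h;A]-\mathbb W[h;A]\big|\le\big|\mathbb B^t[h_T;A]-\mathbb W[h_T;A]\big|+C\,\mathbb W(A\cap F_T).
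$$

The function $h_T\mathbf 1_A$ depends only on the path on $[-T,T]$. On that interval the density in (7) tends to $1$ boundedly as $t\to\infty$. Since $\mathbb W(A)<\infty$, the first term on the right tends to $0$. The second term tends to $0$ as $T\to\infty$, by transience and dominated convergence. In view of (9), we have shown that $t^{-1}\mathbb B^t[g]\to\nu[g]$.

It remains to discard the loops rooted outside $U$. Let $G=\{\max_{|s|\le t/2}|\omega(s)|>D\}$. This event is shift invariant on loops of duration $t$. Apply the first identity in (9) to $g\mathbf 1_G$, and then use (8):

$$
t^{-1}\mathbb B^t[g;\ \omega(0)\notin U]\le t^{-1}\mathbb B^t[g;G]\le\mathbb B^t(A\cap G)\le C\int\mathbb W_y(A\cap G)\,dy .
$$

For each $y$, Brownian scaling gives $\mathbb W_y(G)\to0$, because $D/\sqrt t\to\infty$. The integrand is dominated by $\mathbb W_y(A)$, so the integral tends to $0$. This proves (b). ∎

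## 5. Proof of the convergence

We prove (3) under the following assumption:

$$
\text{(5) holds for some sequence }\ell=\ell_n\text{ with }\ell/n^2\to\infty. \tag{10}
$$

If $q/n^2\to\infty$, then (10) holds with $\ell=q$ by Lemma 2.

Let $g=1-e^{-f}$. Let $m_{i,k}$ be the number of loops of length $k$ rooted in $ni+\Lambda$, and put

$$
\pi_{i,k}=\frac1V\int_{ni+\Lambda}P_y^{\beta k}[g]\,dy,\qquad X_n=\sum_{i\in I_n}\sum_km_{i,k}\pi_{i,k}.
$$

The integral of $|y|^{2-d}$ over any cube of side $n$ is at most $Cn^2$. So Lemma 3(a) gives $\pi_{i,k}\le\delta_n:=Cn^{2-d}$, and $\delta_n\to0$.

Conditioning on all the lengths, we have

$$
\mathbb E\,e^{-\eta_n[f]}=\mathbb E\prod_{i,k}(1-\pi_{i,k})^{m_{i,k}} .
$$

The product lies between $e^{-X_n/(1-\delta_n)}$ and $e^{-X_n}$. It therefore suffices to show that

$$
X_n\to M_{\mu(\rho-\bar\rho)}[g]+\beta\bar\rho\,\nu[g]\quad\text{in probability}. \tag{11}
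$$

Put

$$
v_{n,k}=V\sum_i\pi_{i,k}=\mathbb B^{\beta k}[g;\ \omega(0)\in U_n].
$$

By Lemma 3 and (2):

* $v_{n,k}\le Ck$ for all $n$ and $k$;
* $v_{n,k}\to\mathbb B^{\beta k}[g]$ for each fixed $k$;
* $v_{n,k}/k\to\beta\nu[g]$ uniformly over $\ell\le k\le N$.

**Loops of length less than $\ell$.** By (5),

$$
\mathbb E\,\Big|\sum_i\sum_{k<\ell}m_{i,k}\pi_{i,k}-\sum_{k<\ell}x_k^*v_{n,k}\Big|\le\sum_{k<\ell}v_{n,k}\,\mathbb E\Big|\frac{m_k}V-x_k^*\Big|\to0 .
$$

Since $\sum kx_k^*<\infty$, dominated convergence gives

$$
\sum_{k<\ell}x_k^*v_{n,k}\to\sum_kx_k^*\,\mathbb B^{\beta k}[g]=M_{\mu(\rho-\bar\rho)}[g].
$$

**Loops of length at least $\ell$.** Let $Y_i=\sum_{k\ge\ell}m_{i,k}\pi_{i,k}$. From (5) and $\sum km_k=N$ we get $\mathbb E\sum_{k\ge\ell}km_k/V\to\bar\rho$. Hence

$$
\mathbb E\sum_iY_i=\sum_{\ell\le k\le N}\frac{k\,\mathbb Em_k}V\cdot\frac{v_{n,k}}k\to\beta\bar\rho\,\nu[g].
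$$

The variables $Y_i$ are independent. A box contains at most $N/\ell$ such loops, so $0\le Y_i\le\delta_nN/\ell\le Cn^2/\ell$. Thus

$$
\operatorname{Var}\sum_iY_i\le\sum_i\mathbb EY_i^2\le\frac{Cn^2}\ell\,\mathbb E\sum_iY_i\to0.
$$

This proves (11), and hence (3). Together with Lemma 1, it completes the proof of the theorem of Dickson and Vogel. ∎

## 6. Slowly growing cut-offs

We now verify (10) assuming only that $q\to\infty$ and $q=o(V)$.

**Lemma 4.** *If $\bar\rho>0$, then the length of the longest loop rooted in $\Lambda$, divided by $V$, tends to $\bar\rho$ in probability.*

*Proof.* Let $y$ be the last coordinate of $\xi(m)$, and put

$$
y_1=V^{-1}\sum_{k\ge q}km_k,\qquad y_\infty=V^{-1}\max_{k\ge q}km_k.
$$

By Lemma 2, both $y$ and $y_1$ tend to $\bar\rho$ in probability. Since $y^2\le y_1y_\infty$ and $y_\infty\le y_1$, so does $y_\infty$. It remains to show that, with probability tending to one, a maximising $k$ has $m_k=1$.

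Put $\varepsilon=\bar\rho/2$ and $\gamma_k=ekc_k/\varepsilon$. Fix $k\ge q$ and $j\ge2$ with $kj\ge\varepsilon V$. Given a partition $m$ with $m_k=j$, merge its $j$ loops of length $k$ into one loop of length $kj$, and call the result $m'$.

The map $m\mapsto m'$ is injective, and it does not decrease the exponential factor in (1). Using $j!\ge(j/e)^j$, $V/j\le k/\varepsilon$ and $kj\,m'_{kj}\le\rho V$, we find

$$
\frac{W(m)}{W(m')}\le\frac{(Vc_k)^j}{j!}\cdot\frac{m'_{kj}}{Vc_{kj}}\le\gamma_k^{\,j}\,\frac{\rho}{kj\,c_{kj}}=\frac{e\rho}\varepsilon\,j^{d/2}\gamma_k^{\,j-1}.
$$

By injectivity, the right side also bounds $\mathbb P(m_k=j)$. Since $\sum_k\gamma_k<\infty$, for large $n$ we have

$$
\mathbb P\big(\exists k\ge q:\ m_k\ge2,\ km_k\ge\varepsilon V\big)\le C\sum_{k\ge q}\sum_{j\ge2}j^{d/2}\gamma_k^{\,j-1}\le C\sum_{k\ge q}\gamma_k .
$$

The last sum tends to $0$. ∎

Take $\ell=\max(q,\lceil n^{5/2}\rceil)$. Then $\ell/n^2\to\infty$ and $\ell=o(V)$. We claim that

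$$
V^{-1}\sum_{q\le k<\ell}km_k\to0\quad\text{in probability}.
$$

Indeed, by Lemma 2 the loops of length at least $q$ have limiting particle density $\bar\rho$. If $\bar\rho=0$, this proves the claim. If $\bar\rho>0$, Lemma 4 shows that all but $o(V)$ of these particles lie in one loop, whose length exceeds $\ell$.

The sum in the claim is bounded by $\rho$, so it also tends to $0$ in mean. Since $\sum_{k\ge q}kx_k^*\to0$, (5) extends from $q$ to $\ell$. Thus (10) holds, and Section 5 proves the theorem in full. ∎
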